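\documentclass[prb,10pt,onecolumn]{revtex4}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{Gauge-invariant exponent of the Ginzburg-Landau model to third order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exponent of the Ginzburg-Landau correlation function with a straight
Schwinger line is computed to third order in $\epsilon=4-d$, with its
full dependence on the number $n$ of field components. Its difference
from the ordinary exponent in the traceless gauge $\alpha=1-d$ is
obtained in closed form to order $1/n^2$ for all $2<d<4$. In three
dimensions this difference is $-128(3\pi^2-4)/\pi^4n^2$.
\end{abstract}

\maketitle

The order field of a superconductor is charged, so that a physical
Fisher exponent can be assigned to it only after its correlation
function has been made gauge invariant. We study this exponent at the
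critical point of the Ginzburg-Landau model with $N=n/2$ complex fields,
\begin{equation}
\label{H}
\mathcal{H}=|(\partial_\mu+ieA_\mu)\phi|^2+m^2|\phi|^2+\lambda|\phi|^4
+\tfrac14F_{\mu\nu}^2 .
\end{equation}
The ordinary correlation function of one component of $\phi$ decays with
an exponent $\eta_\phi$, first calculated in Ref.~[\onlinecite{HLM}],
which changes with the parameter $\alpha$ of a covariant gauge. Joining
the two fields by a straight Schwinger line of length $r$ gives instead
\begin{equation}
\label{G}
\mathsf{G}(r)=\langle\phi(x)\phi^\dagger(x')W\rangle
\sim\frac1{r^{d-2+\eta_{\rm GI}}},\qquad
W=\exp\Big(-ie\int_x^{x'}\!d\bar x_\mu A_\mu\Big).
\end{equation}
A nonuniversal factor exponential in $r$, due to the self-energy of the
line, has been divided out.

Kleinert and Schakel \cite{KS} obtained $\eta_{\rm GI}=-36\epsilon/n$ to
first order in $\epsilon=4-d$, and
\begin{equation}
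\label{KS}
\eta_{\rm GI}=-\frac4n\,\frac{(d^2+2d-6)\,\Gamma(d-2)}
{\Gamma(2-d/2)\,\Gamma^2(d/2-1)\,\Gamma(d/2)}
\end{equation}
to first order in $1/n$. They observed that both values equal
$\eta_\phi$ in the traceless gauge $\alpha=1-d$, and left open whether
this persists at higher orders.

Since then the renormalization group functions of the model have been
extended to four loops \cite{Ihrig,Huang}. They determine the exponent
of Dirac's dressed field, which is that of the Landau gauge
\cite{KS2,Huang}, but not $\eta_{\rm GI}$. The end of the line has been
studied again in $d=3$, to first order in $1/n$ \cite{Iqbal,Maeda}. The
work closest to ours is that of Bersini, Orlando, Reffert, and Woods
\cite{Bersini} (see also Ref.~[\onlinecite{Woods}]), who treat a line of
large charge $Q$ semiclassically. Their expansion reaches order $e^4$
and retains the highest power of $Q$ in each term that involves $e$.
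From the term $Q^3e^4$ they showed that the traceless-gauge rule fails.
The loop corrections needed at unit charge lie beyond that
approximation. For spin-$\frac12$ matter the analogous exponent is the
anomalous dimension of the heavy-light current, which is known to four
loops \cite{CG}.

In this note, we compute $\eta_{\rm GI}$ through order $\epsilon^3$, and
its deviation from the traceless-gauge value through order $1/n^2$ in
any dimension. The results are Eqs.~(\ref{main}) and (\ref{mainN}). As
in Refs.~[\onlinecite{Aharony,Iqbal,Bersini}], the end of the line is
viewed as a static charge on a sphere. In the Landau gauge its field
affects the scalar only in second order. For this reason a three-loop
exponent requires no more than a one-loop calculation in that field. The
derivation is perturbative throughout, and takes the Landau-gauge
$\eta_\phi$ and the beta functions from Ref.~[\onlinecite{Ihrig}].

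We work in the Landau gauge, to which $\eta_\phi$ refers unless an
argument is shown, and write $\Delta_0=d/2-1$. At the charged fixed
point the Ward identity gives $eA_\mu$ dimension one. The full
gauge-field correlation function is therefore
$e^2D_{\mu\nu}(p)=\mathcal{A}\,p^{2-d}(\delta_{\mu\nu}-p_\mu p_\nu/p^2)$,
or
\begin{equation}
\label{D}
e^2D_{\mu\nu}(z)=g\left[\frac{\delta_{\mu\nu}}{z^2}
-\frac{\partial_\mu\partial_\nu\ln z^2}{2(d-2)}\right],\qquad
g=\frac{4\mathcal{A}}{(4\pi)^{d/2}\Gamma(\Delta_0)} .
\end{equation}
The universal number $g$ is of order $\epsilon$ near four dimensions and
of order $1/n$ for large $n$. Along the line, Eq.~(\ref{D}) reduces to
$g(d-1)/[(d-2)z^2]$. The second cumulant of $W$ thus gives
$\langle W\rangle\sim r^{-\eta_W}$ with
\begin{equation}
\label{etaW}
\eta_W=-\frac{d-1}{d-2}\,g .
\end{equation}
Odd cumulants vanish by charge conjugation. The fourth contains a scalar
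loop with four photons attached, and is of order $Ne^8$, that is,
$\epsilon^4$ or $1/n^3$. The scale-invariant gauges of
Ref.~[\onlinecite{KS}] add $\alpha\mathcal{A}\,p^{-d}p_\mu p_\nu$ to the
correlation function. This longitudinal field only rotates the phase of
$\phi$ \cite{LK}, and its Gaussian average gives exactly
$\eta_\phi(\alpha)=\eta_\phi+\alpha g/(d-2)$.

The remaining factor $\mathsf{G}/\langle W\rangle$ is the scalar
propagator in the presence of an external current. Its inverse $K$ is
the second derivative of the effective action with respect to $\phi$,
taken at $\phi=0$ and at the mean field
$b_\mu=ie\langle A_\mu W\rangle/\langle W\rangle$. Put the origin at $x$
and let $\rho=|z|$. Denote by $\theta$ the angle between $z$ and the
direction $\hat r$ of the line, and set $\chi=\pi-\theta$. For
$\rho\ll r$, integration of Eq.~(\ref{D}) along the line gives, again up
to the four-photon term,
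\begin{equation}
\label{b}
b_\mu=g\left[\frac{\chi\,\hat r_\mu}{\rho\sin\chi}
-\frac{z_\mu}{(d-2)\rho^2}\right].
\end{equation}
The radial and tangential components of $\rho b_\mu$ are $gv$ and
$g\nabla h$, with
\begin{equation}
\label{vh}
v=-\chi\cot\chi-\frac1{d-2},\qquad
h=\tfrac12\big(\chi^2-\langle\chi^2\rangle\big),\qquad
-\nabla^2h=(d-2)v .
\end{equation}
From here on, $\nabla$ is the gradient and angle brackets are the average
on the unit sphere. Both $v$ and $h$ have zero average.

Since $b$ is homogeneous, $K$ is scale covariant. The equation
$K\varphi=0$ has a solution equal to $\rho^{\eta_b/2}$ times a function
of $\chi$, which reduces to $\varphi=1$ for $b=0$. If the two fields are
moved off the ends of the line by distances $\rho,\rho'\ll r$, the
propagator depends on their positions through this solution. By scaling
it is proportional to $(\rho\rho'/r^2)^{\eta_b/2}r^{2-d-\eta_\phi}$.
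Hence
\begin{equation}
\label{split}
\eta_{\rm GI}=\eta_\phi+\eta_W+\eta_b=\eta_\phi(\alpha=1-d)+\eta_b ,
\end{equation}
up to terms of order $\epsilon^4$ or $1/n^3$.

The exponent $\eta_b$ has no term linear in $b$, at any order in the
interactions. Such a term would be a rotation-invariant linear
functional of $b$. We could therefore replace $b$ in it by its average
over $\hat r$, which is $g\langle v\rangle z_\mu/\rho^2=0$. This explains
the success of the traceless gauge in first order. It also shows that,
through order $\epsilon^3$, we need only the tree terms of order $b^2$
and $b^3$ and the one-loop terms of order $b^2$.

We begin with the $\epsilon$-expansion. At tree level
$K=-\mathcal{D}^2$, with $\mathcal{D}_\mu=\partial_\mu+b_\mu$. Because
$\partial\cdot b=0$, the expansion in $b$ reads
$\varphi=1+\varphi_2+\varphi_3+\cdots$, where
\begin{equation}
\label{tree}
\partial^2\varphi_2=-b^2,\qquad
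\partial^2\varphi_3=-2b\cdot\partial\varphi_2 .
\end{equation}
To the order needed, $\varphi$ is $\frac12\eta_b\ln\rho$ plus a function
of $\chi$. The exponent can thus be read off from
$\langle\rho^2\partial^2\varphi\rangle=\Delta_0\eta_b$. We have
\begin{equation}
\label{avg}
\frac{\rho^2b^2}{g^2}=v^2+\chi^2
=\frac{\chi^2}{\sin^2\chi}-\frac{2v}{d-2}-\frac1{(d-2)^2},\qquad
\langle\chi^2\rangle=\frac{\pi^2}4+\frac12\psi'(d/2),
\end{equation}
where $\psi$ is the digamma function. The last formula follows from
$\langle e^{it(\chi-\pi/2)}\rangle
=\Gamma^2(d/2)/[\Gamma(\frac{d+t}2)\Gamma(\frac{d-t}2)]$. The factor
$\sin^{-2}\chi$ lowers the dimension of the sphere by two, so the
second-order term is
\begin{equation}
\label{e2}
-\frac{g^2}{\Delta_0}\left\{\frac{d-2}{d-3}
\left[\frac{\pi^2}4+\frac{\psi'(\Delta_0)}2\right]
-\frac1{(d-2)^2}\right\}
=-g^2\left[4\zeta_2-\tfrac14
+\epsilon\left(4\zeta_2+\zeta_3-\tfrac38\right)+O(\epsilon^2)\right],
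\end{equation}
with $\zeta_j=\zeta(j)$. For $\epsilon=0$, where $g=e^2/4\pi^2$, half of
this is $(3-8\pi^2)e^4/384\pi^4$. This is the coefficient of $Q^3$ found
in Ref.~[\onlinecite{Bersini}].

The third-order term may be taken in $d=4$. One partial integration on
the sphere turns $-2\langle\rho^2b\cdot\partial\varphi_2\rangle$ into
\begin{equation}
\label{e3}
-2g\langle h\rho^2b^2\rangle=-g^3\left(16\zeta_4+\tfrac12\right).
\end{equation}
Here we used
$\langle h\chi^2/\sin^2\chi\rangle=4\pi^4/45+\pi^2/6$ and
$\langle hv\rangle=\langle\chi^2\rangle/2=\pi^2/6-1/4$.

The loop terms are evaluated by expanding in spherical harmonics
$Y_\ell$, in the manner of Ref.~[\onlinecite{CKT}]. Powers of the
momentum act on homogeneous functions as
\begin{equation}
\label{power}
p^{-2\gamma}\,\frac{Y_\ell}{\rho^{\beta}}=
\frac{\Gamma(\frac{\ell+\beta}2-\gamma)\,\Gamma(\frac{\ell+d-\beta}2)}
{4^\gamma\,\Gamma(\frac{\ell+\beta}2)\,\Gamma(\frac{\ell+d-\beta}2+\gamma)}
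\,\frac{Y_\ell}{\rho^{\beta-2\gamma}} .
\end{equation}
In $d=4$ we label harmonics by the level $k=\ell+1$, on which
$-\nabla^2=L\equiv k^2-1$. The zonal harmonics
$Z_k=\sin k\theta/\sin\theta$ are orthonormal, and
\begin{equation}
\label{modes}
\frac\chi{\sin\chi}=\sum_{k\ge1}\frac{2Z_k}k,\qquad
v=\sum_{k\ge2}\frac{2kZ_k}{L},\qquad
h=\sum_{k\ge2}\frac{4kZ_k}{L^2}.
\end{equation}
With $H_x=\psi(1+x)-\psi(1)$, we shall need the sums
\begin{equation}
\label{euler1}
\sum_{k\ge1}\frac{H_{k/2}}{k^2}=\frac{11}8\zeta_3,\qquad
\sum_{k\ge1}\frac{H_{k/2}}{k^4}=\frac{37}{32}\zeta_5-\frac14\zeta_2\zeta_3 .
\end{equation}
They follow on inserting $H_{k/2}=\sum_{j\ge1}[1/j-2/(2j+k)]$, summing
over $k$, and using the known values of $\sum_j(\pm1)^jH_j/j^2$ and
$\sum_j(\pm1)^jH_j/j^4$ \cite{FS}.

The first loop term comes from the quartic interaction. It adds
$2\lambda(N+1)G_b(z,z)$ to $K$, where $G_b=(-\mathcal{D}^2)^{-1}$. We
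compute $G_b(z,z)$ for general $d<4$, as it is needed again for large
$n$. The tangential part of $b$ is a gradient and drops out at
coincident points. Let $\omega$ be the frequency conjugate to
$\tau=\ln\rho$. The average of $\rho^{d-2}G_b(z,z)$ is then the trace,
per unit solid angle, of $[(\omega-igv)^2+\Delta_0^2-\nabla^2]^{-1}$,
integrated over $\omega/2\pi$. With
$\hat G=(\omega^2+\Delta_0^2-\nabla^2)^{-1}$, the term of order $g^2$ in
the trace is
\[
\mathrm{Tr}\,\hat G^2v^2-4\omega^2\,\mathrm{Tr}\,\hat G^2v\hat Gv
=\mathrm{Tr}\,\hat G^2v^2+\omega\,\partial_\omega\mathrm{Tr}\,\hat Gv\hat Gv .
\]
A partial integration in $\omega$ gives
\begin{equation}
\label{tad}
\langle\rho^{d-2}G_b(z,z)\rangle
=g^2\sum_{\ell\ge1}\langle v_\ell^2\rangle(B_0-B_\ell),\qquad
B_\ell=2^{d-4}B\,\frac{\Gamma^2(\Delta_0+\ell/2)}{\Gamma^2(1+\ell/2)} .
\end{equation}
Here $v_\ell$ is the component of $v$ with angular momentum $\ell$. The
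numbers $B_\ell$ are the eigenvalues (\ref{power}), for $\beta=2$, of the
scalar bubble $Bp^{d-4}$, with
$B=\Gamma(2-d/2)\Gamma^2(\Delta_0)/[(4\pi)^{d/2}\Gamma(d-2)]$. For
$d\to4$, $B_0-B_\ell$ tends to $H_{\ell/2}/8\pi^2$. Writing
$w=\lambda/4\pi^2$, we find the contribution
\begin{equation}
\label{elam}
(N+1)wg^2\sum_{k\ge2}\frac{4k^2}{L^2}H_{(k-1)/2}
=(N+1)wg^2\left(2\zeta_2+\tfrac34\zeta_3\right)
\end{equation}
to $\eta_b$.

The second loop term is the emission and reabsorption of a photon by the
scalar. It adds $\mathcal{D}_\mu U_\mu$ to $K\varphi$, where
\begin{equation}
\label{U}
U_\mu(z)=4e^2\int d^4y\,G_b(z,y)\,D_{\mu\nu}(z-y)\,\mathcal{D}_\nu\varphi(y).
\end{equation}
Its only divergence is proportional to $\mathcal{D}^2\varphi$, which
vanishes on the tree solution. The choice of subtraction is therefore
immaterial, and we may set $d=4$ and $g=e^2/4\pi^2$. To order $b^2$ we
insert $\mathcal{D}\varphi=b+\partial\varphi_2$ and
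$G_b=G_0+2G_0\,b\cdot\partial\,G_0$. The Fourier transform of
$4e^2G_0D_{\mu\nu}$ is
$g(\frac34\mathcal{L}\delta_{\mu\nu}-\frac12p_\mu p_\nu/p^2)$, with
$\mathcal{L}=\ln(\Lambda^2/p^2)$ and $\Lambda$ a cutoff. Thus
\[
U=\tfrac34g\mathcal{L}b
+g\left(\tfrac34\mathcal{L}-\tfrac12\right)\partial\varphi_2+U',
\]
where $U'$ contains the second term of $G_b$ and is finite. The part
linear in $b$ has no divergence, $\partial\cdot\mathcal{L}b=0$, so that
$\varphi$ still has no linear term. Averaging $K\varphi=0$ over the
sphere gives the contribution
\begin{equation}
\label{ephot}
\tfrac34g\,\langle\rho^2(b\cdot\mathcal{L}b-\mathcal{L}b^2)\rangle
+\tfrac12g\,\langle\rho^2b^2\rangle+2\langle z\cdot U'\rangle .
\end{equation}

By Eqs.~(\ref{b}) and (\ref{modes}), the Cartesian components of
$\rho b/g$ have total squared norm $4/k^2$ in level $k$, except for
$k=2$, where it is $3/4$. By Eq.~(\ref{power}), the eigenvalue of
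$\mathcal{L}$ on this level exceeds that on the spherical part of $b^2$
by $2/k-2H_{k/2}$. The cutoff cancels, and the first average in
Eq.~(\ref{ephot}) is $g^2(\frac14-3\zeta_3)$. The first two terms
together are
\begin{equation}
\label{easy}
g^3\left(2\zeta_2-\tfrac94\zeta_3+\tfrac1{16}\right).
\end{equation}

The last term in Eq.~(\ref{ephot}) is the angular and gauge-field
average of
$16e^2(z\cdot A)\,G_0\,b\cdot\partial\,G_0\,(A\cdot b)$. Only photon modes
with a radial component contribute. These have
$\rho A=(\xi Y,\xi'\nabla Y)$, where $Y$ is a harmonic of level $a\ge2$
with unit square integral. Their action is
$\frac12(a^2-1)\int d\tau\,\mathcal{E}^2$, with
$\mathcal{E}=\xi-\partial_\tau\xi'$, and the gauge condition is
$(\partial_\tau+2)\xi=(a^2-1)\xi'$. Define
\[
P=a^2-s^2,\qquad R=a^2-(s-2)^2,\qquad C=c^2-s^2,\qquad S=c+a,\qquad T=c-a,
\]
where $c$ is the level of the scalar between the two factors of $b$. A
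mode proportional to $\rho^{s-1}$ has $\xi=(a^2-1)\mathcal{E}/P$ and
$\xi'=(s+1)\mathcal{E}/P$. For the conjugate mode, $P$ is replaced by $R$
in $\xi$.

Take the component $h_k$ of $h$, for which $v_k=Lh_k/2$, and read the
chain of operators from right to left. Using
$2\nabla h\cdot\nabla Y=\nabla^2(hY)-Y\nabla^2h-h\nabla^2Y$, we obtain
the factors
\[
\frac g2\,\frac{L(a^2+s)-(s+1)ST}{P},\qquad \frac1C,\qquad
\frac g2\,(Ls+ST),\qquad \frac1P,\qquad \frac1R .
\]
The last one includes the variance $1/(a^2-1)$ of $\mathcal{E}$. By the
addition theorem, the sum over the harmonics of level $a$ supplies
$ac\,\Theta\langle h_k^2\rangle/2\pi^2k$. Here
$\Theta=\langle Z_kZ_aZ_c\rangle$ equals one if $|T|<k<S$ and $k+S$ is
odd, and zero otherwise. Altogether,
\begin{equation}
\label{triple}
2\langle z\cdot U'\rangle=128g^3\sum_{k\ge2}\frac k{L^4}
\sum_{a\ge2}\sum_{c\ge1}ac\,\Theta\int\frac{ds}{2\pi i}\,
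\frac{[L(a^2+s)-(s+1)ST](Ls+ST)}{P^2RC} .
\end{equation}
The contour runs upward in the strip $0<\mathrm{Re}\,s<1$, where all the
propagators converge.

Since $ST=C-P$, the numerator equals
\[
L^2s(a^2+s)-(k^2+s)P^2+C\,[(L+2s+2)P-(s+1)C].
\]
We write the sum (\ref{triple}) as $g^3(X_1+X_2/2)$, where $X_2/2$ comes
from the first of these terms and $X_1$ from the rest. For $X_1$ we use
\[
\int\frac{ds}{2\pi i}\frac{\beta+s}{RC}=\frac{\beta S+2c}{2ac(S^2-4)},
\qquad \sum_cc\,\Theta=ka,\qquad \sum_cc\,\Theta\,C=ka(P+L).
\]
The integrals with $P$ or $P^2$ in place of $C$ follow from the first
formula and its derivative at $c=a$. This gives
$X_1=128\sum_kky_k/L^4$, with
\begin{align}
y_k&=\sum_{a\ge2}\left[\frac{k(k^2+1)a}{4(a^2-1)}-\frac{kL}{16a(a^2-1)}
-\frac{kLa}{4(a^2-1)^2}-\sum_c\Theta\,\frac{k^2S+2c}{2(S^2-4)}\right]
\nonumber\\
&=\frac{k(k^2+1)}8\left(2H_{(k-1)/2}-\frac4L-\frac32\right)
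+\frac{k(k^2+k+2)}{2(k-1)(k+3)}-\frac{3kL}{32}.
\label{y}
\end{align}
In the last step the double sum was ordered by $S$. This is allowed
because its divergence, which cancels against the first term, is only
logarithmic. Each value $S=k+1,k+3,\dots$ occurs $k$ times, with mean
$c=S/2$, once the missing point $a=1$, $c=k$ is added and subtracted. The
sum over $k$ is done by partial fractions, using Eq.~(\ref{euler1}) and
\[
\frac{8k^2(k^2+1)}{L^4}
=\frac1{(k-1)^4}+\frac1{(k-1)^3}+\frac1{(k+1)^4}-\frac1{(k+1)^3}.
\]
The three terms of Eq.~(\ref{y}) give the first three rows of
Table~\ref{tab}.

For $X_2$, let $a_\pm=a\pm1$ and $f_\pm=\pm1/a_\pm+2/a_\pm^2$. Taking
residues, we find
\begin{equation}
\label{F}
F\equiv64ac\int\frac{ds}{2\pi i}\frac{s(a^2+s)}{P^2RC}
=\frac{8T}{S^2(S^2-4)}+\sum_\pm\left[f_\pm\left(\frac1{S\pm2}+\frac1S\right)
+\frac4{a_\pm S^2}\right].
\end{equation}
The sum over $k$ telescopes:
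$4\sum_{k\ge2}\Theta\,k/L^2=T^{-2}-S^{-2}$, where $T^{-2}$ is to be read
as $1/4$ when $T=0$. Hence $X_2=\sum_{a\ge2}\{F\}$, with the notation
$\{F\}=\sum_{c\ge1}(T^{-2}-S^{-2})F$.

The first term of $F$ is odd under $a\leftrightarrow c$. Only $c=1$
survives, leaving $-32\sum_{a\ge2}a/[a_-^2a_+^4(a+3)]$. For the other
terms, put $t_j=\sum_{S>a}S^{-j}$ and $\Xi=2\zeta_2-t_2-a^{-2}$. Partial
fractions in $c$ give
\begin{align}
\Big\{\frac1S\Big\}&=\frac\Xi{2a}-t_3+\frac1{8a}-\frac3{8a^3},&
\Big\{\frac1{S+2}\Big\}&=\frac\Xi{2a_+}-\frac{t_2}2-\frac1{4a}
+\frac7{8a_+}-\frac3{8a_+^3},\nonumber\\
\Big\{\frac1{S^2}\Big\}&=\frac{\zeta_2}{2a^2}-t_4+\frac1{16a^2}
-\frac{11}{16a^4},&
\Big\{\frac1{S-2}\Big\}&=\frac\Xi{2a_-}+\frac{t_2}2-\frac1{4a}
-\frac1{8a_-}+\frac1{8a_-^3}.
\label{csums}
\end{align}
We collect the terms proportional to $\zeta_2$, $t_2$, $t_3$, and $t_4$,
and the rational remainder. Shifts of $a$ reduce their sums to ordinary
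zeta values and to $\zeta(j,l)=\sum_{a\ge1}t_j/a^l$. The values
$\zeta(2,2)$ and $\zeta(3,1)$ drop out, and the others are \cite{FS}
\[
\zeta(2,1)=\zeta_3,\quad\zeta(4,1)=2\zeta_5-\zeta_2\zeta_3,\quad
\zeta(3,2)=3\zeta_2\zeta_3-\tfrac{11}2\zeta_5,\quad
\zeta(2,3)=\tfrac92\zeta_5-2\zeta_2\zeta_3 .
\]
The results are listed in Table~\ref{tab}.

\begin{table}[t]
\caption{\label{tab}Coefficients of the zeta values in the sum
(\ref{triple}), which equals $g^3(X_1+X_2/2)$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $\zeta_2\zeta_3$ & $\zeta_5$ & $\zeta_4$ & $\zeta_3$ & $\zeta_2$ & $1$\\
\hline
first term of $y_k$ & $-2$ & $5/4$ & $-2$ & $0$ & $-1$ & $5/16$\\
second term of $y_k$ & $0$ & $4$ & $0$ & $-1/2$ & $3/8$ & $139/128$\\
third term of $y_k$ & $0$ & $0$ & $0$ & $0$ & $-3/2$ & $3/8$\\
total $X_1$ & $-2$ & $21/4$ & $-2$ & $-1/2$ & $-17/8$ & $227/128$\\
\hline
first term of $F$ & $0$ & $0$ & $4$ & $-2$ & $-1/2$ & $-41/32$\\
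terms with $\zeta_2$ & $4$ & $0$ & $0$ & $0$ & $-3/2$ & $0$\\
terms with $t_2$ & $4$ & $-10$ & $-1/2$ & $1$ & $1/4$ & $3/4$\\
terms with $t_3$ & $-12$ & $20$ & $-1$ & $7$ & $7$ & $-16$\\
terms with $t_4$ & $8$ & $-20$ & $2$ & $-4$ & $-4$ & $14$\\
rational terms & $0$ & $-1/2$ & $-1/2$ & $-1/4$ & $1$ & $-25/64$\\
total $X_2$ & $4$ & $-21/2$ & $4$ & $7/4$ & $9/4$ & $-187/64$
\end{tabular}
\end{ruledtabular}
\end{table}

The first three columns cancel in the combination
$X_1+X_2/2=\frac38\zeta_3-\zeta_2+\frac5{16}$. Adding Eq.~(\ref{easy}),
we obtain for the photon loop
\begin{equation}
\label{egam}
g^3\left(\zeta_2-\tfrac{15}8\zeta_3+\tfrac38\right).
\end{equation}

The large-$k$ behavior provides a check, since it is governed by the
short-distance expansion of two currents. The two terms of the tree
result $-g^2\langle h_k^2\rangle(L^2/4+L)$ belong to $|\phi|^2$ and to
the scalar part of the stress tensor. The one-loop anomalous dimensions
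of these operators are $-3g/2$ and $g$. The correction must therefore
contain $g^3\langle h_k^2\rangle\ln k$ with the coefficient
$-3L^2/8+k^2+O(1)$. The first term of Eq.~(\ref{ephot}) gives
$-3L^2/8-3k^2/2$, while $X_1$ and $X_2/2$ supply $2k^2$ and $k^2/2$, as
required.

The sum of Eqs.~(\ref{e2}), (\ref{e3}), (\ref{elam}), and (\ref{egam}) is
\begin{align}
\eta_b={}&-g^2\left[4\zeta_2-\tfrac14
+\epsilon\left(4\zeta_2+\zeta_3-\tfrac38\right)
-(N+1)w\left(2\zeta_2+\tfrac34\zeta_3\right)\right]\nonumber\\
&-g^3\left(16\zeta_4+\tfrac{15}8\zeta_3-\zeta_2+\tfrac18\right)
+O(\epsilon^4).
\label{etab}
\end{align}

It remains to express $g$ through the $\overline{\rm MS}$ coupling
$u=e^2/8\pi^2$. Measure momenta in units of the subtraction scale. At the
fixed point $\mathcal{A}=e^2/(1+\Pi)$, where $\Pi$ is the renormalized
vacuum polarization at $p^2=1$. The bare one-loop term is
$Ne^2B/(d-1)$. The two-loop term does not involve $\lambda$. In the
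Feynman gauge it is $2Ne^4/(d-1)$ times the integral over $l$ and $l'$ of
\[
-\frac{(2l+p)^2(l+l')^2}{Q_1^2Q_2Q_3Q_5}
-\frac{(2l+p)\!\cdot\!(2l'+p)\;(l+l')\!\cdot\!(l+l'+2p)}{2Q_1Q_2Q_3Q_4Q_5}
+\frac{4(2l+p)\!\cdot\!(l+l')}{Q_1Q_2Q_3Q_5}-\frac{2d}{Q_2Q_3Q_5},
\]
where $Q_1,\dots,Q_5$ are $l^2$, $(l+p)^2$, $l'^2$, $(l'+p)^2$, and
$(l-l')^2$. Let $I_1$, $I_2$, and $I_3$ be the scalar integrals with the
denominators of the fourth, third, and second term, the last without the
factor 2. Canceling numerators against denominators turns the four terms
into $2I_2-4I_1$, $5I_2-I_1-I_3-2B^2$, $9I_1-3I_2$, and $-2dI_1$. The
scalar integrals are standard \cite{CKT}:
\[
I_1=-\frac{\epsilon I_2}{4-3\epsilon},\qquad
I_2=\frac{1-\epsilon}{2-3\epsilon}B^2\,[1+O(\epsilon^3)],\qquad
I_3=\frac{6\zeta_3}{(4\pi)^4}+O(\epsilon).
\]
The two-loop term of the bare polarization is then
$Nu^2(1/\epsilon+43/12-\zeta_3)$, whose pole reproduces the known
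two-loop beta function. After subtraction,
\[
\Pi=Nu\left[\tfrac49+\left(\tfrac{13}{27}-\tfrac1{24}\zeta_2\right)
\epsilon\right]+Nu^2\left(\tfrac{43}{12}-\zeta_3\right),\qquad
g=\frac{2u\,(1-\zeta_2\epsilon^2/8)}{1+\Pi}+O(\epsilon^4).
\]

From Ref.~[\onlinecite{Ihrig}], where $u$, $w$, and $N$ are called
$\alpha$, $\lambda$, and $n$, we take the fixed-point conditions
\begin{align}
\epsilon={}&\tfrac13Nu+2Nu^2+\left(\tfrac{29}8N-\tfrac{49}{72}N^2\right)u^3
+\tfrac18N(N+1)uw(4u-w),\label{fp1}\\
\epsilon w={}&(N+4)w^2-6uw+6u^2-\left(\tfrac{14}3N+30\right)u^3
+\left(\tfrac{71}6N+\tfrac{29}2\right)u^2w\nonumber\\
&+(4N+10)uw^2-\tfrac12(9N+21)w^3,\label{fp2}
\end{align}
and the Landau-gauge exponent
\begin{align}
\eta_\phi={}&-3u+\tfrac1{12}(11N+9)u^2+\tfrac14(N+1)w^2
+\left[\tfrac1{432}N(5N+3267)+\tfrac18-3\zeta_3(N-1)\right]u^3\nonumber\\
&+(N+1)w\left[\left(\tfrac{13}8-3\zeta_3\right)u^2+\tfrac54uw
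-\tfrac1{16}(N+4)w^2\right],
\label{etaphi}
\end{align}
each valid up to terms of order $\epsilon^4$. Eliminating $\epsilon$ with
Eq.~(\ref{fp1}), we get
\begin{align}
g&=2u\left[1-\tfrac49Nu+\tfrac1{27}N^2u^2
-\left(\tfrac{43}{12}-\zeta_3\right)Nu^2\right],\label{g}\\
\eta_W&=-3u+\tfrac76Nu^2-\tfrac7{108}N^2u^3
+\left(\tfrac{39}4-3\zeta_3\right)Nu^3 .\label{etaW3}
\end{align}
The sum (\ref{split}) of Eqs.~(\ref{etaphi}), (\ref{etaW3}), and
(\ref{etab}) is the gauge-invariant exponent to three loops:
\begin{align}
\eta_{\rm GI}={}&-6u+\left(\frac{25}{12}N+\frac74-\frac{8\pi^2}3\right)u^2
+\frac{N+1}4w^2\nonumber\\
&-\left[\frac{23}{432}N^2
-\left(\frac{2437}{144}+\frac{40\pi^2}{27}-\frac{22\zeta_3}3\right)N
+\frac78-\frac{4\pi^2}3+12\zeta_3+\frac{64\pi^4}{45}\right]u^3\nonumber\\
&+(N+1)w\left[\left(\frac{13}8+\frac{4\pi^2}3\right)u^2+\frac54uw
-\frac{N+4}{16}w^2\right]+O(\epsilon^4).
\label{main}
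\end{align}

Equations (\ref{fp1}), (\ref{fp2}), and (\ref{main}) fix the expansion
through $\epsilon^3$ for every $N$. Its first two terms at the
infrared-stable fixed point, which is real for $N\ge183$ when $\epsilon$
is small, are
\begin{equation}
\eta_{\rm GI}=-\frac{18}N\epsilon+\left[\frac{75}{4N}
+\frac{1359-96\pi^2}{4N^2}+\frac{N+1}4w_1^2\right]\epsilon^2,\qquad
w_1=\frac{N+18+\sqrt{N^2-180N-540}}{2N(N+4)} .
\end{equation}
For large $N$ the fixed point lies at
$Nu=3\epsilon[1-(18\epsilon-\frac{57}4\epsilon^2)/N]$ and
$Nw=\epsilon[1-(40-12\epsilon)/N]$. In terms of $n=2N$,
\begin{equation}
\label{double}
\eta_{\rm GI}=-\frac{36\epsilon-38\epsilon^2+3\epsilon^3}n
+\frac4{n^2}\left[(320-24\pi^2)\epsilon^2
-(443-52\pi^2+198\zeta_3)\epsilon^3\right]+O(n^{-3},\epsilon^4).
\end{equation}
All three coefficients of $1/n$ agree with the expansion of
Eq.~(\ref{KS}).

We now let $n$ be large at fixed $2<d<4$. The quartic term is replaced by
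$\sigma|\phi|^2$, with $\sigma$ a Lagrange multiplier. The bubble sum
gives $\mathcal{A}=2(d-1)/nB$, so that to leading order
\begin{equation}
\label{gN}
g=\frac8n\,\frac{(d-1)\,\Gamma(d-2)}{\Gamma(2-d/2)\,\Gamma^3(d/2-1)} .
\end{equation}
Since $\eta_b$ starts at order $b^2\sim1/n^2$, the fluctuations of
$\sigma$ and $A_\mu$ affect it only at order $1/n^3$. We may thus take
$K=-\mathcal{D}^2+\sigma$, with $\sigma$ fixed by the condition that the
line does not change the expectation value of $|\phi|^2$. By charge
conjugation $\sigma$ is even in $b$. The spherical average of the
condition says that $B_0\langle\rho^2\sigma\rangle$ equals the right-hand
side of Eq.~(\ref{tad}). With Eq.~(\ref{avg}), this gives
\begin{equation}
\label{sumN}
\Delta_0\eta_b=\langle\rho^2(\sigma-b^2)\rangle
=-g^2\Big[\langle\chi^2\rangle
+\sum_{\ell\ge1}\langle v_\ell^2\rangle\frac{B_\ell}{B_0}\Big].
\end{equation}
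For $d\le3$ the averages of $\sigma$ and $b^2$ diverge separately at the
line. They are finite for a line of nonzero thickness, and their
difference has the limit (\ref{sumN}), in which the terms of the sum
fall off as $\ell^{-2}$.

The sum can be done exactly. For a function $f(\theta)$, let $\hat f_\ell$
be the average of $f$ times the zonal harmonic normalized to one at
$\theta=0$. Then $\langle f_\ell^2\rangle=\hat f_\ell\,f_\ell(0)$. The
function $\kappa=\chi/\sin\chi$ is the integral of $1/(z-y)^2$ along a
ray. Equation (\ref{power}), with $\gamma=\Delta_0$ and $\beta=d-1$,
therefore gives
\[
\hat\kappa_\ell=\frac{\Delta_0\Gamma^2(\Delta_0)}2\,
\frac{\Gamma^2(\frac{\ell+1}2)}{\Gamma^2(\frac{\ell+1}2+\Delta_0)} ,
\]
where the normalization follows from
$\hat\kappa_1=\langle v\rangle+1/(d-2)=1/(d-2)$. Up to a constant,
$v=\kappa\cos\theta$. The Gegenbauer recursion relation then yields, for
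$\ell\ge1$,
\begin{equation}
\hat v_\ell=\frac{(\ell+2\Delta_0)\hat\kappa_{\ell+1}
+\ell\,\hat\kappa_{\ell-1}}{2(\ell+\Delta_0)}
=\frac{d-2}{\ell(\ell+d-2)}\,\frac{B_0}{B_\ell}.
\end{equation}
The bubble cancels from Eq.~(\ref{sumN}). By Eq.~(\ref{vh}), each term of
the sum is $h_\ell$ at $\theta=0$. The sum is thus the value of $h$ on
the line, $\frac12(\pi^2-\langle\chi^2\rangle)$, and we arrive at
\begin{equation}
\label{mainN}
\eta_{\rm GI}-\eta_\phi(\alpha=1-d)
=-\frac{g^2}{d-2}\left[\frac{5\pi^2}4+\frac12\psi'(d/2)\right]+O(n^{-3}),
\end{equation}
with $g$ given by Eq.~(\ref{gN}). Near four dimensions the right-hand
side is
$-g^2[4\zeta_2-\frac14+\epsilon(2\zeta_2+\frac14\zeta_3-\frac38)]$. This
agrees with Eq.~(\ref{etab}) for $Nw=\epsilon$, and so confirms the sum
(\ref{elam}) by a different route. In three dimensions $g=16/\pi^2n$, and
\begin{equation}
\eta_{\rm GI}-\eta_\phi(\alpha=-2)=-\frac{128\,(3\pi^2-4)}{\pi^4n^2}
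+O(n^{-3})\approx-\frac{33.65}{n^2}.
\end{equation}

The difference (\ref{mainN}) is negative throughout $2<d<4$, so that the
traceless gauge overestimates the exponent at this order. That gauge
accounts for the interaction of the line with itself through one dressed
photon. It omits the distortion of the scalar field by the Coulomb field
of the line and, from order $\epsilon^4$ or $1/n^3$ on, the scattering of
light by light. Near four dimensions, Eq.~(\ref{double}) gives the
$1/n^2$ term of $\eta_{\rm GI}$ itself. In $d=3$ that term requires in
addition $\eta_\phi$ and $g$ to order $1/n^2$, which we have not computed
here.

\end{document}
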